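# Box dimension of singular sets: 25/23 for the Navier–Stokes and Lin–Liu equations, and the sharp bound 15/13 for Koch's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch proved that the forward-singular set of a solution of the liquid crystal inequality has parabolic box dimension at most $55/13$. Under the same hypotheses we prove the bound $15/13$ for the full singular set, and we construct a solution that attains it. For suitable weak solutions of the Navier–Stokes and Lin–Liu equations we prove the bound $25/23$. The best previous bound for Navier–Stokes was $15/13$.

## 1. Results

Let $\Omega\subset\mathbb R^3$ be open and $\Omega_T=\Omega\times(0,T)$. The Lin–Liu system is
$$\partial_tu-\Delta u+\operatorname{div}(u\otimes u+\mathsf S)+\nabla p=0,\qquad \operatorname{div}u=0, \tag{1.1}$$
coupled to $\partial_td-\Delta d+u\cdot\nabla d+4(|d|^2-1)d=0$, where $\mathsf S_{ij}=\partial_id\cdot\partial_jd$. For $d\equiv0$ this is the Navier–Stokes system. Put
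$$w=(u,\nabla d),\qquad \mathsf T(w)=u\otimes u+\mathsf S,\qquad G(w)=\tfrac12|w|^2u+\mathsf Su .$$
Thus $\mathsf T$ and $G$ are homogeneous polynomials in $w$ of degrees 2 and 3. We always assume that, locally in $\Omega_T$,
$$d,\ w\in L^\infty_tL^2_x,\qquad \nabla w\in L^2,\qquad p\in L^{3/2}.$$

Following [K1, K2], $(u,d,p)$ is a **solution of the inequality** if $\operatorname{div}u=0$, $-\Delta p=\operatorname{div}\operatorname{div}\mathsf T(w)$, and there is a constant $\bar C$ such that
$$\int|w|^2\phi\,dx\Big|_t+\int_0^t\!\!\int|\nabla w|^2\phi\le\bar C\int_0^t\Big\{\int\big(|w|^2|\phi_t+\Delta\phi|+|d|^2|\nabla d|^2\phi\big)+\Big|\int(G(w)+pu)\cdot\nabla\phi\Big|\Big\} \tag{1.2}$$
for $0\le\phi\in C_c^\infty(\Omega\times(0,\infty))$ and a.e. $t\in(0,T)$. The paper [K2] assumes the stronger global bounds
$$d\in L^\infty_tL^4_x,\quad w\in L^\infty_tL^2_x,\quad \nabla w\in L^2,\quad p\in L^{5/3}\qquad\text{on }\Omega_T. \tag{1.3}$$

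We call $(u,d,p)$ a **suitable weak solution** if $d\in L^\infty_{\rm loc}$, (1.1) holds in distributions, and for some constant $\Lambda\ge0$
$$(\partial_t-\Delta)\tfrac12|w|^2+\operatorname{div}(G(w)+pu)+|\nabla w|^2\le\Lambda|\nabla d|^2 \tag{1.4}$$
in distributions. This includes the usual suitable weak solutions of Navier–Stokes. It also includes those of the Lin–Liu system considered in [LL, L1], where $d$ is bounded by the maximum principle. By Grönwall's lemma, suitable weak solutions solve the inequality.

Write $Q_r(x,t)=B_r(x)\times(t-r^2,t)$ and $Q_r^*(x,t)=B_r(x)\times(t-r^2,t+r^2)$. The latter are the balls of the parabolic metric. Let $N(S,r)$ be the least number of cylinders $Q^*_r$ covering $S$, and set
$$\dim_{\rm pf}S=\limsup_{r\to0}\frac{\log N(S,r)}{\log(1/r)}.$$
The singular set $\Sigma$ consists of the points with no neighbourhood on which $w$ is essentially bounded. Koch's forward-singular set $\Sigma_-\subset\Sigma$ consists of the points $z$ such that $w$ is essentially unbounded on every $Q_r(z)\cap\Omega_T$. Below, $\mathcal K\subset\Omega_T$ is compact.

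### Previous results

- **The inequality.** Koch [K2] proved $\dim_{\rm pf}(\Sigma_-\cap\mathcal K)\le55/13$, and $95/63$ under an additional Morrey-type condition on $d$. For parabolic Hausdorff measure he proved $\mathcal P^{9/2+\delta}(\Sigma)=0$ for all $\delta>0$, and $\mathcal P^1(\Sigma)=0$ under an additional condition [K1].
- **The Lin–Liu system.** Lin and Liu [LL] proved $\mathcal P^1(\Sigma)=0$. Q. Liu obtained the box dimension bounds $95/63$ [L1] and $835/613$ [L2].
- **Navier–Stokes.** Caffarelli, Kohn and Nirenberg [CKN] proved $\mathcal P^1(\Sigma)=0$. A series of papers lowered the box dimension bound from $5/3$ to the $7/6$ of Wang and Yang [WY], where the history is given. The best bound I know of is $15/13\approx1.154$, due to Lu, Chi and Ren [LCR] in October 2026.

### New results

**Theorem A.** Every solution of the inequality satisfies $\mathcal P^1(\Sigma)=0$ and, for every compact $\mathcal K\subset\Omega_T$,
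$$\lim_{r\to0}r^{15/13}N(\Sigma\cap\mathcal K,r)=0 .$$
In particular $\dim_{\rm pf}(\Sigma\cap\mathcal K)\le15/13$.

**Theorem B.** There is a solution of the inequality on $\mathbb R^3\times(0,3)$, with $d\equiv0$ and satisfying (1.3), and a compact set $\mathcal K$, such that
$$\dim_{\rm pf}(\Sigma_-\cap\mathcal K)=15/13 .$$

**Theorem C.** Every suitable weak solution satisfies, for every compact $\mathcal K\subset\Omega_T$,
$$\lim_{r\to0}r^{25/23}N(\Sigma\cap\mathcal K,r)=0 .$$
In particular, for both the Navier–Stokes and Lin–Liu systems,
$$\dim_{\rm pf}(\Sigma\cap\mathcal K)\le25/23\approx1.087 .$$

Theorems A and B replace both exponents of [K2] by the optimal one. Theorem B also shows that the bound of [LCR] cannot be lowered using only incompressibility, the pressure equation and (1.2). Theorem C lowers it by using the momentum equation. The example in Theorem B uses the freedom in $\bar C$; I do not claim that it satisfies the exact inequality (1.4).

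**Sources of ideas.** Lemma 4 adapts the induction of [CKN]. The two-scale argument follows [WY], and the splitting into mean and fluctuation is also used in [LCR]. Using a frame that moves with an averaged velocity, together with a Hardy space bound on the pressure Hessian, is an idea of Vasseur [V]. Moving energy by pressure interactions and fast oscillation in time is an idea of Scheffer [S]; see also [O].

## 2. Local estimates

Write $(f)_B$ for the spatial mean over $B$. Write $\mathcal R\mathsf T=R_iR_j\mathsf T_{ij}$, where the $R_i$ are the Riesz transforms.

Call $(w,p)$ **admissible** on $B\times(t_-,t_+)$, with constant $C_0$, if the following hold there:

- $w\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^1_tL^2_x$;
- $\operatorname{div}u=0$ and $-\Delta p=\operatorname{div}\operatorname{div}\mathsf T(w)$;
- for each $0\le\phi\in C_c^\infty(B\times(t_-,\infty))$ and a.e. $t\in(t_-,t_+)$,

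$$\int|w|^2\phi\,dx\Big|_t+\int_{t_-}^t\!\int|\nabla w|^2\phi\le C_0\int_{t_-}^t\Big\{\int|w|^2|\phi_t+\Delta\phi|+\Big|\int(G(w)+pu)\cdot\nabla\phi\Big|\Big\}. \tag{2.1}$$

Admissibility with a given constant is preserved by translation, by restriction, and by the scaling $(w,p)\mapsto(\lambda w,\lambda^2p)(\lambda x,\lambda^2t)$.

The term $|d|^2|\nabla d|^2\phi$ causes the losses in [K1, K2]. It can be removed entirely.

**Lemma 1.** A solution of the inequality is admissible on every cylinder compactly contained in $\Omega_T$. Moreover,
$$H:=|\nabla w|^2+|w|^{10/3}+|\nabla p|^{5/4}\in L^1_{\rm loc}(\Omega_T).$$

*Proof.* On such a cylinder, $b(t)=\|d(t)\|^2_{L^\infty(B)}\le C_B\|d(t)\|_{H^2(B)}^2$ is integrable in time. Let $y(t)$ be the left side of (2.1), and let $J(t)$ be the nondecreasing integral on its right. Then (1.2) gives
$$y(t)\le\bar CJ(t)+\bar C\int_{t_-}^tby .$$
Grönwall's lemma yields (2.1) with $C_0=\bar C\exp(\bar C\|b\|_{L^1})$.

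Interpolation gives $w\in L^{10/3}_{\rm loc}$, so $\nabla\mathsf T(w)\in L^{5/4}_{\rm loc}$. For a spatial cutoff $\zeta$, the function $p-\mathcal R(\zeta\mathsf T(w))\in L^{3/2}_{\rm loc}$ is harmonic in $x$ where $\zeta=1$. Calderón–Zygmund and interior estimates give $\nabla p\in L^{5/4}_{\rm loc}$. Sobolev embedding then gives $p\in L^1_tL^2_x$ locally. ∎

By compactness, one $C_0$ works for all sufficiently small cylinders near $\mathcal K$. Constants in Sections 2–4 may depend on $C_0$.

For $Q_r=B_r\times I_r$ with a fixed top centre, define the scale-invariant quantities
$$A(r)=\frac1r\operatorname*{ess\,sup}_{I_r}\int_{B_r}|w|^2,\qquad E(r)=\frac1r\int_{Q_r}|\nabla w|^2,\qquad V(r)=\frac1{r^3}\int_{Q_r}|w|^2,$$
$$P(r)=r^{-3/2}\int_{I_r}\|p-(p)_{B_r}\|_{L^2(B_r)}\,dt,\qquad \Psi(r)=V(r)+E(r)+P(r)^2 .$$
In Lemmas 2–4 the pair is admissible on $Q_r$. In their proofs we take $r=1$ and top centre $0$.

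**Lemma 2.** There is $\varepsilon_0\in(0,1)$ such that $E(r)\le\varepsilon_0$ implies $A(r/2)\lesssim\Psi(r)$.

*Proof.* Take $\phi=\zeta^2$, where $\zeta=\chi(t)\zeta_0(x)$ is a cutoff for $Q_1$ with both factors equal to $1$ on $Q_{1/2}$. Put
$$Y=\operatorname*{ess\,sup}_{-1<t<0}\int|w|^2\zeta^2,\qquad m=(w)_{B_{1/2}},\qquad v=w-m,\qquad D(t)=\|\nabla w\|_{L^2(B_1)} .$$
Then $\chi|m|+\|\zeta v\|_2\lesssim Y^{1/2}$, $\|v\|_{L^6(B_1)}\lesssim D$, and $|\nabla\phi|\lesssim\chi\zeta$.

We have $\int G(m)\cdot\nabla\phi\,dx=0$ and $|G(w)-G(m)|\lesssim|m|^2|v|+|v|^3$. Hence
$$\Big|\int G(w)\cdot\nabla\phi\Big|\lesssim YD+\|\zeta v\|_2\|v\|^2_{L^4(B_1)}\lesssim YD+Y^{1/2}D^2 .$$
Since $\operatorname{div}u=0$, also $|\int pu\cdot\nabla\phi|\lesssim Y^{1/2}\|p-(p)_{B_1}\|_{L^2(B_1)}$. Thus (2.1) gives
$$Y\lesssim V(1)+E(1)^{1/2}Y+Y^{1/2}\big(E(1)+P(1)\big).$$
As $Y<\infty$, for small $\varepsilon_0$ we can absorb the terms containing $Y$ and obtain $Y\lesssim\Psi(1)$. ∎

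**Lemma 3.** If $0<\theta\le1/4$ and $E(r)\le\varepsilon_0\theta$, then
$$\Psi(\theta r)\le C_1\big(\theta^2\Psi(r)+\theta^{-1}E(r)\big).$$

*Proof.* Keep $m,v,D$ as above, and write $E=E(1)$ and $\Psi=\Psi(1)$. Lemma 2 gives $|m|^2\lesssim\Psi$ on $I_{1/2}$. Since $\|v\|_{L^2(B_\theta)}\lesssim\theta D$,
$$V(\theta)+E(\theta)\lesssim\theta^2\Psi+\theta^{-1}E .$$

Write $\mathsf T(w)=\mathsf T(m)+\mathsf T(v)+\mathsf T'$, where $|\mathsf T'|\lesssim|m||v|$. Set $p_1=\mathcal R(1_{B_{1/2}}\mathsf T(v))$ and $p_2=\mathcal R(1_{B_{1/2}}\mathsf T')$. Then $\|p_1\|_3\lesssim D^2$ and $\|p_2\|_6\lesssim|m|D$. The function $h=p-p_1-p_2$ is harmonic in $B_{1/2}$, so
$$\|\nabla h\|_{L^\infty(B_{1/4})}\lesssim\|p-(p)_{B_1}\|_{L^2(B_1)}+D^2+|m|D .$$
Consequently
$$\|p-(p)_{B_\theta}\|_{L^2(B_\theta)}\lesssim\theta^{1/2}D^2+\theta|m|D+\theta^{5/2}\|p-(p)_{B_1}\|_{L^2(B_1)} .$$
Integration over $I_\theta$ gives
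$$P(\theta)\lesssim\theta^{-1}E+(\theta E\Psi)^{1/2}+\theta P(1).$$
Square this and use $E\le\theta$. ∎

**Lemma 4.** There is $\varepsilon_1>0$ such that $\Psi(r)\le\varepsilon_1$ implies $w\in L^\infty(Q_{r/8})$. If $\Psi(r)<\varepsilon_1$ and the pair is admissible on a cylinder containing $\overline{Q_r}$, then $w$ is essentially bounded in a full neighbourhood of the top centre.

*Proof.* Let $\Psi(1)\le\varepsilon\le\varepsilon_0$, so that $A(1/2)\lesssim\varepsilon$. In $B_{1/2}$ write $p=\pi+h$, where $\pi=\mathcal R(1_{B_{1/2}}\mathsf T(w))$ and $h$ is harmonic. Since $\|\pi\|_2\lesssim\|w\|^2_{H^1(B_1)}$,
$$\int_{-1}^0\|\nabla h\|_{L^\infty(B_{1/4})}\,dt\lesssim\varepsilon^{1/2}. \tag{2.2}$$

Fix $z_0=(x_0,t_0)\in Q_{1/8}$. For $k\ge3$ put $r_k=2^{-k}$, $Q^k=B^k\times I^k=Q_{r_k}(z_0)$, and
$$Y_k=r_k^{-3}\Big(\operatorname*{ess\,sup}_{I^k}\int_{B^k}|w|^2+\int_{Q^k}|\nabla w|^2\Big).$$
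We show by induction that $Y_k\le\kappa:=\varepsilon^{2/3}$ if $\varepsilon$ is small. This holds for $k=3$, since $Y_3\lesssim\varepsilon$.

Assume it for $3\le k<n$. For these $k$ there are functions $c_k(t)$ such that
$$\int_{Q^k}|w|^3+\int_{\frac34B^k\times I^k}|\pi-c_k|^{3/2}\lesssim r_k^5\kappa^{3/2}. \tag{2.3}$$
Indeed, the bound on $w$ is the standard interpolation inequality. The part of $\pi$ with source in $B^k$ is then controlled by Calderón–Zygmund. The gradient of the remaining part is bounded on $\frac34B^k\times I^k$ by
$$C\int_{B_{1/2}\setminus B^k}\frac{|w|^2\,dy}{|y-x_0|^4}\lesssim\varepsilon+\sum_{3\le j<k}\frac{\kappa}{r_j}\lesssim\frac\kappa{r_k}.$$
Its spatial oscillation there is therefore $O(\kappa)$, which proves (2.3).

For $t\le t_0$, let $\Gamma$ be the backward heat kernel with pole $(x_0,t_0+r_n^2)$. Then $\int\Gamma\,dx=1$, $\Gamma\gtrsim r_n^{-3}$ on $Q^n$, and
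$$|\nabla^j\Gamma|\lesssim(r_n+|x-x_0|+|t-t_0|^{1/2})^{-3-j}\qquad(j=0,1).$$
Let $\chi_k$ be rescalings of one cutoff, equal to $1$ on $Q^{k+1}$ and supported, for $t<t_0$, in $\frac34B^k\times I^k$. Use the test function $\phi=\chi_3\Gamma$, cut off after time $t_0$. For $t<t_0$ we have $|\phi_t+\Delta\phi|\lesssim1$ and
$$\phi=\sum_{k=3}^{n-2}(\chi_k-\chi_{k+1})\Gamma+\chi_{n-1}\Gamma .$$
For $3\le k<n$, the piece with index $k$ is supported in $\frac34B^k\times I^k$ and has gradient $O(r_k^{-4})$. By (2.3) and $\operatorname{div}u=0$, the flux $G(w)+\pi u$ contributes at most $C\sum r_k\kappa^{3/2}\lesssim\varepsilon$ to (2.1).

Let $Z$ be the essential supremum over $t<t_0$ of the left side of (2.1). The harmonic part satisfies
$$\Big|\int hu\cdot\nabla\phi\Big|=\Big|\int\phi\,u\cdot\nabla h\Big|\le\|\nabla h\|_{L^\infty(B_{1/4})}Z^{1/2}.$$
By (2.2), $Z\lesssim\varepsilon+\varepsilon^{1/2}Z^{1/2}$. Hence $Y_n\lesssim Z\lesssim\varepsilon$, with constants independent of $n$ and $z_0$. This closes the induction for small $\varepsilon$. Lebesgue differentiation gives $|w|^2\lesssim\kappa$ a.e. in $Q_{1/8}$.

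For the last assertion, $\Psi(r)$ is continuous under time translation of the cylinder. Apply the first assertion to a slightly later cylinder. ∎

## 3. Proof of Theorem A

**Hausdorff measure.** Fix $\theta\le1/4$ with $C_1\theta^2\le1/2$. Choose $0<\varepsilon_2\le\varepsilon_0\theta$ with $2C_1\varepsilon_2/\theta<\varepsilon_1$.

Suppose that at $z\in\mathcal K$ we have $E(r)\le\varepsilon_2$ for all $r\le r_0$, where $r_0$ is small. Iterating Lemma 3 gives $\Psi(\theta^kr_0)<\varepsilon_1$ for large $k$, so $z\notin\Sigma$. Therefore
$$\limsup_{r\to0}\frac1r\int_{Q^*_r(z)}|\nabla w|^2\ge\varepsilon_2\qquad(z\in\Sigma\cap\mathcal K).$$
For any locally integrable density, the set where this upper density is positive is $\mathcal P^1$-null, by the Vitali covering argument of [CKN, §6]. Exhausting $\Omega_T$ by compact sets gives $\mathcal P^1(\Sigma)=0$.

**Box dimension.** Let $z\in\mathcal K$, let $s\le r\le1$ be small, and suppose that
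$$\int_{Q_r(z)}H\le\varepsilon s,\qquad\varepsilon\le\varepsilon_0 .$$
The Hölder and Sobolev–Poincaré inequalities give $V(r)\lesssim(\varepsilon s)^{3/5}/r$ and $P(r)\lesssim(\varepsilon s)^{4/5}/r$. Since $\varepsilon s\le r\le 1$,
$$E(r)\le\varepsilon s/r,\qquad\Psi(r)\lesssim(\varepsilon s)^{3/5}/r. \tag{3.1}$$
Take $s=r^{15/13}$. Lemma 3 with $\theta=s/r$ gives
$$\Psi(s)\lesssim\varepsilon^{3/5}s^{13/5}r^{-3}+\varepsilon\lesssim\varepsilon^{3/5}.$$
For a small fixed $\varepsilon$, Lemma 4 shows that $z\notin\Sigma$. Thus, with $\lambda=15/13$,
$$\int_{Q_r(z)}H>\varepsilon r^\lambda\qquad\text{for all }z\in\Sigma\cap\mathcal K\text{ and }0<r\le r_{\mathcal K}. \tag{3.2}$$

Choose a maximal $2r$-separated subset $\{z_i\}$ of $\Sigma\cap\mathcal K$ in the parabolic metric. The cylinders $Q_r^*(z_i)$ are disjoint, and the $Q^*_{2r}(z_i)$ cover $\Sigma\cap\mathcal K$. Hence
$$\varepsilon r^\lambda N(\Sigma\cap\mathcal K,2r)\le\int_{\{\operatorname{dist}(\cdot,\Sigma\cap\mathcal K)<r\}}H. \tag{3.3}$$
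The right side tends to zero because $\Sigma\cap\mathcal K$ is compact and Lebesgue-null. ∎

## 4. Proof of Theorem C

In Section 3, the mean velocity $m$ on $B_r$ had to satisfy $s|m|\ll1$. In a frame moving with velocity $m$, it is enough that the ball of radius $s$ stays inside $B_r$ for time $s^2$. This requires only $s^2|m|\ll r$.

Constants in this section may also depend on $\Lambda$ and on the bound for $d$ near $\mathcal K$.

### Step 1. A modified pressure has an integrable Hessian

Put $\Pi=p+|\nabla d|^2$. For a vector field $a$, let
$$\mathcal J(a)=\partial_ia_j\,\partial_ja_i-\partial_ia_i\,\partial_ja_j .$$
If $a$ is divergence-free, then $\operatorname{div}\operatorname{div}(a\otimes a)=\mathcal J(a)$. If $a$ is a gradient, then $\operatorname{div}\operatorname{div}(a\otimes a)=\Delta|a|^2-\mathcal J(a)$. Both identities extend to $H^1_{\rm loc}$ by mollification. Therefore
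$$-\Delta\Pi=\mathcal J(u)-\sum_k\mathcal J(\nabla d_k).$$

The div–curl theorem [CLMS] states that the scalar product of a divergence-free and a curl-free field in $L^2(\mathbb R^3)$ lies in the Hardy space $\mathcal H^1$, with the corresponding product bound. Each $2\times2$ minor of $\nabla a$ is such a product, so $\|\mathcal J(a)\|_{\mathcal H^1}\lesssim\|\nabla a\|_2^2$.

Let $\zeta$ be a spatial cutoff, and let $\Pi_0$ be the Newtonian potential of $\mathcal J(\zeta u)-\sum_k\mathcal J(\zeta\nabla d_k)$. Since $R_iR_j$ maps $\mathcal H^1$ to $L^1$, we have $\nabla^2\Pi_0\in L^1$, locally in time. The difference $\Pi-\Pi_0$ is locally integrable in space-time and harmonic in $x$ where $\zeta=1$. Hence
$$H':=H+|\nabla^2\Pi|\in L^1_{\rm loc}(\Omega_T).$$

We claim that, for sufficiently small fixed $\varepsilon$ and all sufficiently small $r$,
$$s=r^{25/23},\quad z\in\mathcal K,\quad\int_{Q_r(z)}H'\le\varepsilon s\qquad\Longrightarrow\qquad z\notin\Sigma. \tag{4.1}$$
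The theorem then follows from (3.2)–(3.3), with $H'$ in place of $H$ and $\lambda=25/23$. To prove (4.1), translate so that $z=0$, and take $r$ so small that $s\le r/4$.

### Step 2. The moving ball stays inside $B_r$

Let $\psi\in C_c^\infty(B_{r/2})$ be a rescaling of a fixed nonnegative bump, with $\int\psi=1$. Write $\langle f\rangle=\int f\psi\,dx$ and $m(t)=\langle u\rangle$. By (1.1), $m$ is absolutely continuous in a neighbourhood of $[-r^2,0]$, and
$$m'=\langle\Delta u-u\cdot\nabla u-\operatorname{div}\mathsf S-\nabla p\rangle. \tag{4.2}$$
Lemma 2 and (3.1) give $|m|^2\lesssim r^{-2}A(r/2)\lesssim(\varepsilon s)^{3/5}r^{-3}$ on $[-r^2/4,0]$. For small $\varepsilon$ it follows that
$$s^2|m|\le C\varepsilon^{3/10}s^{23/10}r^{-3/2}=C\varepsilon^{3/10}r\le r/4. \tag{4.3}$$
Put $X(t)=\int_0^tm$. Then $B_s(X(t))\subset B_{r/2}$ for $-s^2\le t\le0$.

### Step 3. Change of frame

Define
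$$\tilde u(y,t)=u(y+X,t)-m,\qquad\tilde d(y,t)=d(y+X,t),\qquad\tilde p(y,t)=p(y+X,t)+m'\cdot y,$$
and $\tilde w=(\tilde u,\nabla\tilde d)$. Incompressibility and the pressure equation are preserved, because $\operatorname{div}u=0$.

To check the energy inequality, put $v=u-m$ and $e=\frac12(|v|^2+|\nabla d|^2)$. Multiplying (1.1) by the absolutely continuous function $m$ gives
$$(\partial_t-\Delta)(m\cdot u)-m'\cdot u+\operatorname{div}\big((m\cdot u)u+\mathsf Sm+pm\big)=0 .$$
Subtract this from (1.4), and add the identity $\partial_t\frac12|m|^2-m'\cdot m+\operatorname{div}(\frac12|m|^2u)=0$. The result is
$$(\partial_t+m\cdot\nabla-\Delta)e+\operatorname{div}\big(ev+\mathsf Sv+(p+m'\cdot(x-X))v\big)+|\nabla w|^2\le\Lambda|\nabla d|^2 .$$
Since $X\in C^1$, we may test with $\phi(x-X(t),t)$ by approximation. Thus $(\tilde u,\tilde d,\tilde p)$ satisfies (1.4). By Grönwall's lemma, $(\tilde w,\tilde p)$ is admissible on a cylinder containing $\overline{Q_s}$, with a constant depending only on $\Lambda$.

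### Step 4. Smallness in the new frame

Let $D(t)=\|\nabla w\|_{L^2(B_r)}$. Since $d$ is bounded, integration by parts gives $|\langle\nabla d\rangle|\lesssim1/r$. By Sobolev–Poincaré,
$$\|u-m\|_{L^6(B_r)}\lesssim D,\qquad\|\nabla d\|_{L^6(B_r)}\lesssim D+r^{-1/2}. \tag{4.4}$$
Marking the quantities of the new pair by tildes, we obtain
$$\tilde E(s)+\tilde V(s)\lesssim\frac1s\int_{-s^2}^0(D^2+r^{-1})\,dt\le\varepsilon+s/r .$$

By (4.2),
$$\begin{aligned}\nabla p+m'={}&\big(\nabla\Pi-\langle\nabla\Pi\rangle\big)\\&-\nabla|\nabla d|^2+\big\langle\nabla|\nabla d|^2-\operatorname{div}\mathsf S-(u-m)\cdot\nabla u\big\rangle\\&+\langle\Delta u-m\cdot\nabla u\rangle .\end{aligned}$$
We estimate the three lines in $L^{3/2}(B_s(X(t)))$.

- The first is $O(\|\nabla^2\Pi\|_{L^1(B_r)})$, by Sobolev–Poincaré on $B_r$.
- The second is $O(D^2+r^{-1/2}D)$, by (4.4) and the bound $\|\langle f\rangle\|_{L^{3/2}(B_r)}\lesssim\|f\|_{L^{3/2}(B_r)}$.
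- The third is constant in $x$, of size $O\big((r^{-5/2}+|m|r^{-3/2})D\big)$. Taking the norm multiplies this by $Cs^2$. By (4.3), the result is $O(r^{-1/2}D)$.

Since $\|f-(f)_{B_s}\|_{L^2(B_s)}\lesssim s^{1/2}\|\nabla f\|_{L^{3/2}(B_s)}$, we conclude that
$$\tilde P(s)\lesssim\frac1s\int_{-s^2}^0\big(\|\nabla^2\Pi\|_{L^1(B_r)}+D^2+r^{-1/2}D\big)\,dt\lesssim\varepsilon+(\varepsilon s/r)^{1/2}.$$

Thus $\tilde\Psi(s)\lesssim\varepsilon+r^{2/23}$. For small $\varepsilon$ and $r$, Lemma 4 shows that $\tilde w$ is essentially bounded near the origin. The change of variables is a measure-preserving homeomorphism fixing the origin, and $m$ is locally bounded. So $w$ is essentially bounded near the origin. This proves (4.1) and Theorem C. ∎

## 5. Proof of Theorem B

We construct $u$ together with a scalar *budget* $e\approx|u|^2$ that satisfies a pointwise energy inequality. The construction alternates between two operations:

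1. Concentrate the energy to a length $L$, with amplitude $L^{-3/2+o(1)}$.
2. Use this energy to produce $L^{-3/2+o(1)}$ singular points, spread evenly over a cylinder of size $L$.

The spacing of these points is $L^{13/10+o(1)}$, which gives the exponent $15/13$.

We first work with random fields taking finitely many values. At the end, expectations are replaced by fast oscillation in time. Implicit constants in this section are absolute.

### 5.1 Preliminaries

Set
$$\omega(x)=(1+|x|^2)^{-9/10},\qquad W=5\operatorname{curl}\big(\omega(x)(-x_2,x_1,0)\big).$$
Then $\omega^2\in L^1$, $|\Delta(\omega^2)|\lesssim\omega^2$, $\operatorname{div}W=0$, and
$$W_3=5(2\omega+x_1\partial_1\omega+x_2\partial_2\omega)\ge\omega,\qquad|\nabla^kW|\le C_k(1+|x|)^{-k}\omega .$$
Positivity of $W_3$ will prevent cancellation when copies of $W$ are added.

Let $\mathcal X$ be the space of smooth divergence-free fields $v$ with $|\nabla^kv|\le C_{k,v}\,\omega$ for all $k\ge0$. It is invariant under translations and dilations. For $v\in\mathcal X$ put
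$$p[v]=\mathcal R(v\otimes v),\qquad F[v]=\big(\tfrac12|v|^2+p[v]\big)v,\qquad\mathcal N(v)=\operatorname{div}F[v]=v\cdot\nabla\big(\tfrac12|v|^2+p[v]\big).$$
For $k\ge1$ we have $|\nabla^kp[v]|\le C_{k,v}\,|x|^{-2}*\omega^2\le C'_{k,v}\,\omega$. Also $F[v]\in L^1$. Hence
$$|\nabla^k\mathcal N(v)|\le C_{k,v}\,\omega^2\quad(k\ge0),\qquad\int\mathcal N(v)=0. \tag{5.1}$$

Let $\sigma=\pm1$ be a fair random sign. Suppose that $\bar u\in\mathcal X$ is deterministic, the $v_j$ are mean-zero random fields in $\mathcal X$, and $\sigma,v_1,\dots,v_n$ are independent. Then
$$\mathbb E\,\mathcal N\Big(\sigma\bar u+\sum_jv_j\Big)=\sum_j\mathbb E\,\mathcal N(v_j). \tag{5.2}$$
Indeed, $\mathcal N$ is the diagonal of a trilinear map. Every mixed term contains some independent mean-zero variable exactly once, and $\mathbb E\sigma^3=0$.

**Lemma 5.** Every $g\in C_c^\infty(\mathbb R^3)$ with $\int g=0$ is a finite sum $\sum_i\mathcal N(v_i)$, where the $v_i\in C_c^\infty$ are divergence-free.

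*Proof.* Such sums form a vector space $\mathcal V$, since $\mathcal N(cv)=c^3\mathcal N(v)$.

Let $v\in C_c^\infty$ be divergence-free, and let $\chi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ have support disjoint from that of $v$. The polynomial $c\mapsto\mathcal N(v+c\operatorname{curl}\chi)$ takes values in $\mathcal V$, so its coefficients lie in $\mathcal V$. Its linear coefficient is
$$\operatorname{curl}\chi\cdot\nabla p[v]=\operatorname{div}(\chi\times\nabla p[v]).$$

Choose such a $v\ne0$ with $v_3=0$. Far along the $x_3$-axis,
$$p[v](x)=-\frac{\|v\|_2^2}{4\pi|x|^3}+O(|x|^{-4}).$$
So $\nabla p[v]\neq0$ at some point outside $\operatorname{supp}v$. By translation and rotation, for any $x_0$ we obtain two fields $v^1,v^2$ that vanish near $x_0$ and whose pressure gradients at $x_0$ are linearly independent.

Near $x_0$, the linear map
$$(\chi_1,\chi_2)\mapsto\chi_1\times\nabla p[v^1]+\chi_2\times\nabla p[v^2]$$
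is onto $\mathbb R^3$ and has a smooth right inverse. Therefore $\operatorname{div}J\in\mathcal V$ for every smooth $J$ supported sufficiently near $x_0$. Finally, write $g=\operatorname{div}J$ with $J\in C_c^\infty$ and use a partition of unity. ∎

### 5.2 One concentration step

**Lemma 6.** For each $\delta\in(0,\frac12]$ there are $R_\delta,\gamma_\delta>0$ and a random divergence-free field $v_\delta\in C_c^\infty$, with $\mathbb Ev_\delta=0$ and $|v_\delta|\le\omega/2$, such that the following holds.

Let $y\in\mathbb R^3$ and $a,\ell>0$ with $a\ell\ge R_\delta$. Put $\xi=(x-y)/\ell$ and $\tau=\ell/(\gamma_\delta a)$. For $0\le t\le\tau$ define
$$q=a(\sigma W+v_\delta)(\xi),\qquad b=a^2\Big[\Big(1-\frac t\tau\Big)\omega(\xi)^2+\frac t\tau\,8(1-\delta)\,\omega(2\xi)^2\Big].$$
Then $\tau\le\ell^2/2$, and for every value of $q$,
$$(\partial_t-\Delta)b+|\nabla q|^2+\mathbb E\,\mathcal N\big(av_\delta(\xi)\big)\le0, \tag{5.3}$$
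$$b\approx a^2\omega(\xi)^2,\qquad\tfrac12a\,\omega(\xi)\le\sigma q_3\le|q|\lesssim a\,\omega(\xi). \tag{5.4}$$
The constants in (5.4) do not depend on $\delta$.

*Proof.* Consider
$$f=(1-\delta/2)\,\omega^2-8(1-\delta)\,\omega(2\,\cdot)^2 .$$
Its integral is $\frac\delta2\int\omega^2>0$. It is positive outside a compact set, because $8\omega(2x)^2/\omega(x)^2\to2^{-3/5}<1$ as $|x|\to\infty$. Cut $f$ off at a large radius and subtract a nonnegative bump. This gives $g\in C_c^\infty$ with $g\le f$ and $\int g=0$.

By Lemma 5, $g=\sum_{i=1}^n\mathcal N(v_i)$. Choose $i$ uniformly at random. Independently, let $\varsigma$ equal $2$ with probability $1/3$ and $-1$ with probability $2/3$. Put $v_\delta=\kappa\varsigma v_i$, with $\kappa>0$ so small that $|v_\delta|\le\omega/2$. Then $\mathbb Ev_\delta=0$ and $\mathbb E\mathcal N(v_\delta)=\gamma_\delta g$, where $\gamma_\delta=2\kappa^3/n$.

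By scaling and $g\le f$,
$$\partial_tb+\mathbb E\,\mathcal N(av_\delta(\xi))\le-\frac{\delta\gamma_\delta}2\frac{a^3}\ell\,\omega(\xi)^2 .$$
On the other hand, $|\Delta b|+|\nabla q|^2\le C_\delta a^2\ell^{-2}\omega(\xi)^2$. So (5.3) and $\tau\le\ell^2/2$ hold if $R_\delta$ is large enough. The bounds (5.4) follow from $W_3\ge\omega$ and $\omega(2\xi)\approx\omega(\xi)$. ∎

We call this a **$\delta$-step** with centre $y$, field $q$ and budget $b$. Its final budget is the initial budget of a step with parameters
$$(\ell',a')=\big(\ell/2,\ \sqrt{8(1-\delta)}\,a\big),\qquad a'\ell'=\sqrt{2(1-\delta)}\,a\ell. \tag{5.5}$$

A **seed** is an infinite succession of $\frac12$-steps with a common centre $y$, starting from $(s,a_0)$ with $a_0s\ge R_{1/2}$. Its successive parameters are $(2^{-k}s,2^ka_0)$. It ends after a time at most $\frac23s^2$. As that time approaches, its amplitude tends to infinity and its budget tends to zero in $L^1$. Afterwards its field and budget are defined to be zero.

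### 5.3 Planting many seeds

Let $L>0$, let $M\ge1$ be an integer, and put
$$r=L/M,\qquad s=LM^{-5/3},\qquad\mathcal L=r\{1,\dots,M\}^3,\qquad t_j=jr^2\quad(0\le j<M^2).$$
Let $y(x)$ be a point of $\mathcal L$ nearest to $x$.

**Lemma 7.** Put $f(x)=\sum_{y\in\mathcal L}\omega((x-y)/s)^2$. Uniformly in $M$ and $L$,
$$s^{9/5}\sum_{y\in\mathcal L\setminus\{y(x)\}}|x-y|^{-9/5-i}\lesssim L^{-i}\omega(x/L)\qquad(i=0,1), \tag{5.6}$$
$$\sum_{t_j\le t}e^{(t-t_j)\Delta}f(x)\lesssim\omega(x/L)^2\qquad(0\le t\le L^2). \tag{5.7}$$

*Proof.* Scale to $L=1$. Then $s^{9/5}=r^3$ and $s^3=r^5$.

In (5.6), every term has $|x-y|\ge r/2$. For $|x|\le4$, compare the left side with $\int_{B_3}|x-y|^{-9/5-i}dy$, which is bounded because $9/5+i<3$. For $|x|>4$, use $|x-y|\ge|x|/2$ and $\#\mathcal L=r^{-3}$.

For (5.7), put $k_\rho=\rho^{-3}\omega(\cdot/\rho)^2$. The same two cases give
$$\sum_{y\in\mathcal L}k_\rho(x-y)\lesssim r^{-3}\omega(x)^2\qquad(r\le\rho\le1). \tag{5.8}$$
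In particular $f\le r^3\sum_yk_r(\cdot-y)\lesssim\omega^2$. Since $e^{t\Delta}\omega^2\lesssim\omega^2$ for $t\le1$, the most recent term in (5.7) is $O(\omega^2)$.

Every other term has age $t-t_j=\rho^2$ with $r\le\rho\le1$. For $\rho\ge s$,
$$e^{\rho^2\Delta}k_s\lesssim k_\rho*k_s\lesssim k_\rho .$$
The last bound is immediate for $|x|\le\rho$. For $|x|>\rho$, the convolution is at most $C(k_\rho(x/2)+k_s(x/2))\lesssim k_\rho(x)$.

By (5.8), each of these older terms is $O(s^3r^{-3}\omega^2)=O(r^2\omega^2)$. There are at most $r^{-2}$ of them. ∎

Fix $\mu\ge1$ with $\Delta(\omega^2)\le(\mu-1)\omega^2$, and put $\beta=(e^{-\mu}/2)^{1/2}$. Fix $\eta\in(0,1)$ so that $\eta^2$ times the constant in (5.7) is at most $\beta^2$.

Given $L,U>0$ with $\eta UL\ge R_{1/2}$, choose
$$M=\big\lfloor(\eta UL/R_{1/2})^{3/5}\big\rfloor. \tag{5.9}$$
Then $\eta Us\ge R_{1/2}$.

A **planting phase** with parameters $(L,U)$ lasts for time $L^2$. At each time $t_j$, measured from the beginning of the phase, we start a seed with parameters $(s,\eta U)$ at every $y\in\mathcal L$. Each generation ends before time $t_j+r^2$. All seeds use the same $\sigma$ and independent copies of $v_{1/2}$.

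Let $q_y,b_y$ be the fields and budgets of the active seeds. The field and budget of the phase are
$$q=\sigma UW(x/L)+\sum_yq_y,\qquad b=b_0-h+\sum_yb_y,$$
where
$$b_0=e^{-\mu t/L^2}U^2\omega(x/L)^2,\qquad h=\eta^2U^2\sum_{t_j\le t}e^{(t-t_j)\Delta}f .$$

The jump of $h$ at $t_j$ exactly cancels the initial budgets of the new seeds. Thus $b$ is continuous in time with values in $L^1$, and it starts from $U^2\omega(x/L)^2$. By the choice of $\eta$ and $\mu$,
$$\beta^2U^2\omega(x/L)^2\le b_0-h\le U^2\omega(x/L)^2, \tag{5.10}$$
and, away from the times $t_j$,
$$(\partial_t-\Delta)(b_0-h)\le-e^{-\mu}U^2L^{-2}\omega(x/L)^2. \tag{5.11}$$

An active seed has parameters $(\ell,a)$ with $a\ell^{9/5}\le Us^{9/5}$. Since $v_{1/2}$ takes finitely many fixed, compactly supported values,
$$|\nabla^iq_y|\lesssim Us^{9/5}|x-y|^{-9/5-i}\qquad(i=0,1).$$
By (5.6),
$$|\nabla^iq|\lesssim UL^{-i}\omega(x/L)+|\nabla^iq_{y(x)}|\qquad(i=0,1). \tag{5.12}$$

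It follows that $|q|^2\approx b$. For the upper bound, use (5.12), (5.4) and (5.10). For the lower bound, note that all summands of $\sigma q_3$ are nonnegative, so the square of their sum dominates the sum of their squares.

### 5.4 The schedule

Put $\delta_k=1/(k+4)$ for $k\ge1$. Start at time $0$ with $(\ell,a)=(1,R_{\delta_1})$.

Stage $k$ begins with $a\ell\ge R_{\delta_k}$. Perform successive $\delta_k$-steps centred at the origin. By (5.5), along these steps $a\ell$ increases to infinity and
$$\frac{\log(a\ell)}{\log(1/\ell)}\longrightarrow\frac{1+\log_2(1-\delta_k)}2\ge\frac12-\delta_k .$$
After a finite positive number of steps we therefore reach parameters $(L_k,U_k)$ with
$$U_kL_k\ge\max\big\{L_k^{-1/2+2\delta_k},\ R_{1/2}/\eta,\ R_{\delta_{k+1}}/\beta\big\}. \tag{5.13}$$
Perform a planting phase with these parameters. Then begin stage $k+1$ from $(L_k,\beta U_k)$. By (5.10), the budget can only jump downward at this transition.

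Each length $2^{-n}$ is used for one of these central steps and for at most one planting phase. All stages therefore finish by a time
$$T_*\le\tfrac32\sum_{n\ge0}4^{-n}=2 .$$
Set $q=0$ and $b=0$ on $(T_*,3)$.

Apart from a countable set, $(0,3)$ is now a disjoint union of *elementary intervals*. These are the central steps, the simultaneous steps of a generation of seeds, the idle intervals after each generation, and $(T_*,3)$. On each such interval $I$ put
$$u^I=\sigma W+q,\qquad\bar e=\omega^2+b .$$
The random field $u^I$ is independent of time and takes finitely many values in $\mathcal X$. There are absolute constants $c,C>0$ such that, for every value of $u^I$,
$$|u^I|^2\approx\bar e\ge\omega^2,\qquad(\partial_t-\Delta)\bar e+c|\nabla u^I|^2+\mathbb E\,\mathcal N(u^I)\le C\omega^2. \tag{5.14}$$
The first assertion follows from $|q|^2\approx b$ and the positivity of the third components after multiplication by $\sigma$. For the second, use (5.2) and add the inequalities (5.3) of the active steps. In a planting phase, also add (5.11) and use (5.12) with $i=1$.

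### 5.5 Removing the randomness

Divide each elementary interval $I$ into $n_I$ equal periods. In each period let $u(\cdot,t)$ run through the values of $u^I$, spending on each a fraction of time equal to its probability. For $t\in I$ put
$$\varrho(x,t)=\int_{\inf I}^t\big(\mathbb E\,\mathcal N(u^I)-\mathcal N(u(t'))\big)\,dt' .$$
This vanishes at the end of every period. By (5.1), we can choose $n_I$ so large that $|\varrho|+|\Delta\varrho|\le\omega^2/2$.

Set $e=\bar e+\varrho$, $p=p[u]$ and $d=0$. Incompressibility and the pressure equation hold by construction. By (5.14), on every elementary interval,
$$e\approx|u|^2\gtrsim\omega^2,\qquad(\partial_t-\Delta)e+c|\nabla u|^2+\operatorname{div}F[u]\le C\omega^2\quad\text{a.e.} \tag{5.15}$$

We integrate (5.15) against a nonnegative function over the elementary intervals and sum. The boundary terms telescope, or have the favourable sign, for the following reasons.

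- At the endpoints of elementary intervals, $e=\bar e$.
- Before any time $t<T_*$, these endpoints accumulate only at finitely many ending times of seeds, and only from the left.
- On $[0,T_*)$, the function $\bar e$ is continuous in $L^1$, except for downward jumps at the ends of planting phases.
- We have $\bar e\ge\omega^2$ before $T_*$, and $\bar e=\omega^2$ afterwards.

First integrate against the function $1$. This gives
$$u\in L^\infty(0,3;L^2(\mathbb R^3)),\qquad\nabla u\in L^2(\mathbb R^3\times(0,3)).$$
Hence $u\in L^3\cap L^{10/3}$, $p\in L^{3/2}\cap L^{5/3}$, and $F[u]\in L^1$. In particular, (1.3) holds.

Next integrate against $0\le\phi\in C_c^\infty(\mathbb R^3\times(0,\infty))$. The bounds just proved justify the summation. For all $t$ outside a fixed countable set,
$$\int e\phi\,dx\Big|_t+c\int_0^t\!\!\int|\nabla u|^2\phi\le\int_0^t\!\!\int\big(e(\phi_t+\Delta\phi)+F[u]\cdot\nabla\phi+C\omega^2\phi\big).$$
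Use $e\approx|u|^2\gtrsim\omega^2$, and remove the last term by Grönwall's lemma as in Lemma 1. This gives (1.2) with an absolute constant $\bar C$.

### 5.6 Counting the singular points

During each step of a seed centred at $y$, we have $|u|\gtrsim a$ on $B_\ell(y)$. Since $a\to\infty$, the centre of the seed at its ending time belongs to $\Sigma_-$. All these points lie in
$$\mathcal K=\overline{B_2}\times[\tau_0,2],$$
where $\tau_0>0$ is the duration of the first central step.

The $k$-th planting phase produces $M_k^5$ such points. They are $r_k$-separated in the parabolic metric, where $r_k=L_k/M_k\to0$. Therefore $N(\Sigma_-\cap\mathcal K,r_k/2)\ge M_k^5$. By (5.9) and (5.13),
$$\liminf_{k\to\infty}\frac{\log M_k}{\log(1/L_k)}\ge\frac3{10}.$$
Hence
$$\dim_{\rm pf}(\Sigma_-\cap\mathcal K)\ge\limsup_{k\to\infty}\frac{5\log M_k}{\log M_k+\log(1/L_k)}\ge\frac{5\cdot\frac3{10}}{\frac3{10}+1}=\frac{15}{13}.$$
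Theorem A gives the reverse inequality. ∎
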